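\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Infinitely many nontrivial solutions for $k$-coupled Schr\"odinger systems with critical exponent:\\ the case of arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the critical system
\[
-\Delta u_i+\la_iu_i=\sum_{j=1}^k\beta_{ij}|u_j|^{\frac{2^*}2}|u_i|^{\frac{2^*}2-2}u_i,\qquad u_i\in H^1_0(\om),\quad i=1,\dots,k,
\]
with $-\la_1(\om)<\la_i<0$, $\beta_{ii}>0$ and $\beta_{ij}=\beta_{ji}$. The smooth bounded domain $\om\subset\R^N$ belongs to a class that contains all convex domains and all domains with disconnected boundary. For $N\ge7$ we prove that there are infinitely many solutions with all components nonzero, with \emph{no condition on the signs or the sizes of the couplings}. For $N=5,6$ we obtain the same result under a sign condition which always holds if $k\le3$. An example shows that nonnegative solutions of this kind need not exist. Some components of our solutions are long chains of alternating bubbles. The others are small, and a bound on the Morse index prevents them from vanishing.

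\medskip
\noindent{\it Key words:} Coupled Schr\"odinger system; Critical exponent; Mixed couplings; Nontrivial solutions; Morse index.
\end{abstract}

\section{Introduction}

This paper is concerned with the system of $k\ge2$ equations
\begin{equation}\label{P}
-\Delta u_i+\la_iu_i=\sum_{j=1}^k\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\ \hbox{ in }\om,\qquad u_i=0\ \hbox{ on }\partial\om,
\end{equation}
in a smooth bounded domain $\om\subset\R^N$. We always assume
\begin{equation}\label{H}
N\ge5,\quad 2p=2^*=\tfrac{2N}{N-2},\quad -\la_1(\om)<\la_i<0,\quad \mu_i:=\beta_{ii}>0,\quad\beta_{ij}=\beta_{ji},
\end{equation}
where $\la_1(\om)$ is the first Dirichlet eigenvalue of $-\Delta$. Thus $1<p<2$.

Systems of this form describe standing waves in mixtures of Bose--Einstein condensates and in nonlinear optics. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. The solutions are the critical points in $H=(H^1_0(\om))^k$ of
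\[
E(u)=\frac12\|u\|^2-\int_\om F(u),\qquad F(u)=\frac1{2p}\sum_{i,j}\beta_{ij}|u_i|^p|u_j|^p,
\]
where $\|u\|^2=\sum_i\int(|\nabla u_i|^2+\la_iu_i^2)$. A solution is \emph{nontrivial} if none of its components vanishes identically. Each subsystem produces solutions with zero components, and the basic difficulty is to avoid them.

For one equation, Br\'ezis and Nirenberg \cite{BN} found a positive solution, and Devillanova and Solimini \cite{DS} found infinitely many solutions when $N\ge7$. For $k=2$ and $N\ge5$, Chen and Zou \cite{CZ} proved that a nontrivial nonnegative solution of least energy exists for \emph{every} $\beta_{12}\ne0$.

For $k\ge3$, this was extended to the purely competitive case by Clapp and Szulkin \cite{CS}, and to the purely cooperative case by Yin and Zou \cite{YZ}. In the purely competitive case with $N\ge7$, Liu, Liu and Wang \cite{LLW} obtained infinitely many sign-changing solutions.

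Mixed couplings were studied by Tavares, You and Zou \cite{TYZ} and by Clapp and Pistoia \cite{CP}. In both papers the components are divided into competing groups, and a size condition is imposed. The competition between groups has to be weak, or very strong, or dominated by the cooperation inside the groups. We know of no result for a general matrix $(\beta_{ij})$, even in a ball. So the question left by \cite{CZ,YZ} is \emph{whether \eqref{P} has a nontrivial solution for all couplings, as it does for $k=2$}.

We first observe that the answer is negative for nonnegative solutions.

\begin{theorem}\label{T1}
Assume \eqref{H}. Let $k=3$, $\la_1=\la_2=\la_3$, $\mu_i=1$, $\beta_{12}=20$, $\beta_{13}=1$ and $\beta_{23}=-8$. Then \eqref{P} has no nontrivial nonnegative solution.
\end{theorem}

Once the components may change sign, the answer is positive. A \emph{chord} of $\om$ is a pair $(a,b)$ of distinct boundary points such that the open segment $ab$ lies in $\om$ and is transversal to $\partial\om$ at both ends. The chords form an open subset of $\partial\om\times\partial\om$. Put $L=|a-b|$. We assume:
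\begin{itemize}
\item[(D)] There is a nonempty compact set $\mathcal K$ of chords on which $L$ has a constant value $L_0$, such that in a neighborhood of $\mathcal K$ either all other chords are shorter (\emph{maximum type}) or all are longer (\emph{minimum type}).
\end{itemize}
Every convex domain satisfies (D), with $\mathcal K$ the set of diameters. So does every domain with disconnected boundary, with $\mathcal K$ the set of shortest segments from one boundary component to the others. In dimensions five and six we also use a sign condition:
\begin{itemize}
\item[(B)] The indices can be split into groups so that $\beta_{ij}\le0$ between different groups, and each group contains a \emph{leader} $c$ with $\beta_{cj}>0$ for all $j$ in that group.
\end{itemize}

\begin{theorem}\label{T2}
Assume \eqref{H} and {\rm(D)}.
\begin{itemize}
\item[(1)] If $N\ge7$, then for every $k$ and every matrix $(\beta_{ij})$, system \eqref{P} has a sequence of nontrivial solutions whose energies tend to infinity.
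\item[(2)] If $N=5,6$, the same holds for every matrix satisfying {\rm(B)}.
\end{itemize}
\end{theorem}

\begin{remark}\quad
\begin{itemize}
\item[(1)] Condition {\rm(B)} does not involve the size of any coupling. It holds for all matrices with $k\le3$, and for all systems made of cooperative groups which compete with each other. In particular it holds in the purely cooperative and purely competitive cases, and in Theorem \ref{T1}.
\item[(2)] No symmetry of $\om$ is required, and all coefficients are fixed. We do not know whether {\rm(D)} can be removed, or whether {\rm(B)} can be removed when $N=5,6$ and $k\ge4$.
\end{itemize}
\end{remark}

The solutions can be described precisely. Choose $M\subset\{1,\dots,k\}$ such that
\begin{equation}\label{M}
\beta_{cc'}\le0\ \hbox{ for distinct }c,c'\in M,\qquad \max_{c\in M}\beta_{cj}>0\ \hbox{ for each }j\notin M.
\end{equation}
Any set that is maximal with the first property also has the second. If $N=5,6$, we take one leader from each group. We may assume $M=\{1,\dots,k_0\}$. The notation $1\ll n_1\ll\dots\ll n_{k_0}$ means that each integer is sufficiently large in terms of the preceding ones. Let $\mathcal S$ be the best Sobolev constant.

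\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, let $r>0$ be small and $1\ll n_1\ll\dots\ll n_{k_0}$. Then \eqref{P} has a nontrivial solution $u$ with
\[
\Big\|u-\sum_{c\in M}\sum_{i=1}^{n_c}(-1)^iW_{c,i}\,\mathbf e_c\Big\|\le r,\qquad |E(u)-E_0|\le r^2,
\]
where $E_0=\frac1N\mathcal S^{N/2}\sum_{c\in M}n_c\mu_c^{(2-N)/2}$. Here the $W_{c,i}$ are truncated Aubin--Talenti bubbles with scales of order $n_c^{-(N-2)/(N-4)}$, whose centers form a chain near a chord in $\mathcal K$.
\end{theorem}

The proof has three ingredients. First, an alternating chain of bubbles is a hyperbolic equilibrium, uniformly in the number of bubbles. Second, the forces on a chain are fluxes through a thin tube, and these hardly depend on the couplings. Third, since $p<2$, a solution has infinite Morse index if one of its components is zero and is attracted somewhere by the others. It therefore suffices to find solutions of regularized problems with bounded index, which we do by a Borsuk--Ulam argument. The usual Lyapunov--Schmidt reduction is not available, because $\nabla F$ is not Lipschitz; compare \cite{GZ}.

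Several ideas come from earlier work. The number of bubbles was used as a parameter by Wei and Yan \cite{WY}. Chains of spikes on a segment orthogonal to the boundary appear in Ao, Musso and Wei \cite{AMW}, for a subcritical Neumann problem. Local Pohozaev identities were used to locate bubbles by Peng, Wang and Yan \cite{PWY}. The splitting in Lemma \ref{point} is inspired by \cite{DS}, and the index bound by Lazer and Solimini \cite{LS}. The instability of a zero component under attraction underlies the energy comparisons in \cite{CZ,YZ}.

In Sect.~\ref{s2} we prove Theorem \ref{T1}, introduce the chains and state the expansion of the forces, Theorem \ref{force}. That theorem is proved in Sect.~\ref{s3}. Theorems \ref{T2} and \ref{T3} are proved in Sect.~\ref{s4}.

\section{Preliminaries}\label{s2}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be a nontrivial nonnegative solution. It is $C^1$ up to the boundary by the Br\'ezis--Kato argument \cite{BK}. Where $u_i>0$, put $V_i=u_i^{p-2}\sum_j\beta_{ij}u_j^p$. Suppose $u_j>0$ and $t>0$, and let $\chi=\min\{(u_i-tu_j)^+/\epsilon,1\}$. Test the $i$th equation with $u_j\chi$ and the $j$th with $u_i\chi$, subtract, and let $\epsilon\to0$. This gives
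\[
\int_{\{u_i>tu_j\}}(V_i-V_j)u_iu_j\ge0 .
\]
Hence $u_i\le tu_j$, provided that $V_i<V_j$ on $\{u_i>tu_j\}$.

By the maximum principle $u_1>0$. On $\{u_3>u_1\}$ we have $V_3\le u_3^{p-2}(u_1^p+u_3^p)<V_1$, so $u_3\le u_1$. Then $\sum_j\beta_{2j}u_j^p\ge12u_1^p$, and so $u_2>0$. On $\{u_1>2u_2\}$ we have $V_1<12u_1^{2p-2}\le V_2$, so $u_1\le2u_2$. Therefore $u_1^p+u_3^p-8u_2^p\le0$. The third equation gives $u_3\equiv0$, a contradiction.
\end{proof}

From now on
\[
m=N-2,\qquad\alpha=m/2,\qquad\eta=\sum_{h\ge1}(-1)^{h-1}h^{-m}.
\]
Let $\Gamma(x)=c_N|x|^{-m}$ be the fundamental solution and $G=\Gamma-\mathcal H$ the Green function of $-\Delta$ in $\om$. The positive constants $C,c_0$ may change from line to line and do not depend on the numbers of bubbles.

\medskip
\noindent{\bf Chains.} Fix $c\in M$ and write $n=n_c$. We omit the index $c$ when possible. Let $\theta>0$ be small, with $L_0\pm\theta$ regular values of $L$. Let $\PP$ be the set of $\pi=(a,b,R)$, where $(a,b)$ is a chord near $\mathcal K$ with $|L-L_0|\le\theta$, and $R\in SO(N)$ satisfies $Re_1=(b-a)/L$. This is a compact manifold with boundary. The chords in $\mathcal K$ are normal to $\partial\om$, so those in $\PP$ are normal up to an angle $o_\theta(1)$, which tends to zero with $\theta$.

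Let $\mathcal E_n$ be the space of
\[
\zeta=\big((t_i)_{i=1}^n,\ (s_j)_{j=0}^n,\ (w_j)_{j=1}^{n-1}\big),\qquad t_i,s_j\in\R,\quad w_j\in\R^{N-1},
\]
with $\sum'_js_j=0$ and $\sum_jw_j=0$. The prime means that $j=0,n$ have weight $\frac12$. Gradients in $\zeta$ refer to the Euclidean product with the same weights, but $|\zeta|$ denotes the maximum norm. For $|\zeta|\le\kappa$, with $\kappa$ small, put
\[
\ell=\frac Ln,\qquad \xi_1=\frac{1+s_0}2e_1,\qquad\xi_{j+1}=\xi_j+(1+s_j,w_j),\qquad x_i=a+\ell R\xi_i .
\]
Then $\xi_n=(n-\frac{1+s_n}2)e_1$. The points $x_i$ lie on a graph over the line $ab$ with Lipschitz constant at most one. With $i^*=\min\{i,n+1-i\}$ and $n$ large,
\begin{equation}\label{geo}
|x_i-x_l|\ge\tfrac34|i-l|\ell,\qquad\dist(x_i,\partial\om)\ge\max\{\ell/3,\ c_0i^*\ell\}.
\end{equation}
We write $B_i=B(x_i,\ell/8)$ and $\rho(x)=\min_i|x-x_i|$.

Let $U=(Nm/\mu_c)^{m/4}(1+|x|^2)^{-\alpha}$, so that $-\Delta U=\mu_cU^{2p-1}$. Put $I_1=\int\mu_cU^{2p-1}$ and $I_2=\int U^2$. Define $\delta,\ve,d,\Lambda$ by
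\[
\ve=c_NI_1^2(\delta/\ell)^m,\qquad|\la_c|I_2\delta^2=m\eta\ve,\qquad d=\delta^\alpha,\qquad\Lambda=d\ell^{-m}.
\]
Then
\begin{equation}\label{scales}
\delta^{N-4}\asymp\ell^m,\qquad\ve\asymp\delta^2\asymp\Lambda^2\ell^m,\qquad\Lambda\asymp\delta^{\frac{6-N}2},\qquad n\ve\asymp\ell^{\frac N{N-4}}.
\end{equation}
In particular $\delta/\ell=o(\Lambda)$. Moreover $\Lambda\to\infty$ if $N\ge7$, and $\Lambda\le C$ if $N\le6$. Set
\[
\delta_i=\delta e^{t_i/\alpha},\qquad U_i=\delta_i^{-\alpha}U\Big(\frac{x-x_i}{\delta_i}\Big),\qquad W_i=\chi_*\Big(\frac{x-x_i}{\ell/\log n}\Big)U_i,
\]
where $\chi_*\in C_c^\infty(B(0,1))$, $0\le\chi_*\le1$, and $\chi_*=1$ near $0$. The chain is $W^c=\sum_i(-1)^iW_i$.

To describe the forces we add mirror images. For $1\le i\le n$ let $x_{1-i}$ and $x_{2n+1-i}$ be the reflections of $x_i$ in the tangent planes at $a$ and at $b$. Put $t_{1-i}=t_{2n+1-i}=t_i$, and extend $\xi_i$ by $x_i=a+\ell R\xi_i$. With summation indices in $[1-n,2n]$, define
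\begin{equation}\label{ST}
\begin{aligned}
S_i&=\sum_{l\ne i}(-1)^{l-i-1}\frac{e^{t_i+t_l}}{|\xi_l-\xi_i|^m}-2\eta e^{4t_i/m},&&1\le i\le n,\\
T_j&=-m\sum_{i\le j<l}(-1)^{l-i-1}e^{t_i+t_l}\frac{\xi_l-\xi_i}{|\xi_l-\xi_i|^{m+2}},&&0\le j\le n.
\end{aligned}
\end{equation}
Write $T_j=(T_j^1,T_j^\perp)\in\R\times\R^{N-1}$. Let $\Pi(S,T)$ be the orthogonal projection of $((S_i)_1^n,(T^1_j)_0^n,(T_j^\perp)_1^{n-1})$ onto $\mathcal E_n$. The projection only subtracts mean values.

\begin{lemma}\label{hyp}
There is a linear map $A$ of $\mathcal E_n$ such that, as $n\to\infty$,
\[
|\Pi(S,T)-A\zeta|\le C\kappa^2+o_\theta(1)+o(1).
\]
There are complementary projections $P^\pm$ commuting with $A$ such that
\begin{equation}\label{dich}
|e^{\mp tA}P^\pm\zeta|\le Ce^{-c_0t}|\zeta|\qquad(t\ge0).
\end{equation}
The constants depend only on $N$.
\end{lemma}

\begin{proof}
Extend $\zeta$ to $\mathbb Z$ with period $2n$ by $t_{1-i}=t_i$, $s_{-j}=s_j$, $w_{-j}=-w_j$ and $w_0=w_n=0$. Up to $o_\theta(1)$, the vectors $(1+s_j,w_j)$ are the links $\xi_{j+1}-\xi_j$ of the mirrored chain. The sums \eqref{ST}, taken over $\mathbb Z$, define a $C^2$ map from a ball of $l^\infty$ into $l^\infty$. Indices outside $[1-n,2n]$ contribute $o(1)$. At $\zeta=0$ the full sums are $S_i=0$ and $T_j=-m\eta e_1$, and $\Pi$ annihilates them. The first assertion follows, with $A$ the derivative at $0$ composed with $\Pi$.

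The variables $w$ and $(t,s)$ decouple in $A$. On $w$, the nearest neighbors give $-m\,{\rm Id}$. The other terms have norm at most $2m\sum_{h\ge2}h^{-m}<m/2$. So \eqref{dich} holds on these variables with $P^-={\rm Id}$.

On $(t,s)$ the derivative is a convolution with a summable $2\times2$ matrix kernel. Put
\[
Y(\phi)=\sum_{h\ge1}(-1)^{h-1}h^{-m-2}(1-\cos h\phi).
\]
The symbol $\hat A(\phi)$ is Hermitian, and differentiation of \eqref{ST} gives
\[
\hat A_{tt}=2Y''+\Big(2-\frac8m\Big)\eta,\qquad|\hat A_{ts}|=\frac{m|Y'|}{|\sin(\phi/2)|},\qquad\hat A_{ss}=\frac{m(m+1)Y}{2\sin^2(\phi/2)}.
\]
We claim that $\det\hat A<0$. At $\phi=0$ it equals $-(4m+8)\eta^2$. For $0<\phi<\pi$ we use
\[
\sum_{h\ge1}(-1)^{h-1}\frac{\sin h\phi}{h^q}=\frac{\sin\phi}{2(q-1)!}\int_0^\infty\frac{x^{q-1}\,dx}{\cosh x+\cos\phi}.
\]
For $q=m+1$ this is $Y'$, and for $q=m-1$ it is $-Y'''$. So $Y'>0$ and $Y''\le Y''(0)=\eta$. Also, $-Y'/Y'''$ is a constant multiple of the mean of $x^2$ for the density $x^{m-2}/(\cosh x+\cos\phi)$. The $\phi$-derivative of the logarithm of this density decreases in $x$, so the mean decreases in $\phi$. Hence $Y'''/Y'$ decreases, which says that $Y''$ is a concave function of $Y$. Thus
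\[
Y'^2=2\int_0^\phi Y''\,dY\ge Y(Y''+\eta).
\]
For $0<\phi\le\pi$ we obtain
\[
\sin^2\frac\phi2\,\det\hat A=m(m+1)Y\Big(Y''+\eta-\frac{4\eta}m\Big)-m^2Y'^2\le-(2m+4)\eta Y<0 .
\]
The determinant is even in $\phi$, so the claim is proved.

By Wiener's lemma, the spectrum of the kernel in the algebra $l^1(\mathbb Z;\mathbb C^{2\times2})$ is a compact subset of $\R\setminus\{0\}$. The Riesz projections give \eqref{dich} for the convolution on $l^\infty$. On the invariant subspace where $t$ and $s$ both have mean zero, $A$ equals this convolution. On the remaining line, where $t$ is constant and $s=0$, we have $A=(4-8/m)\eta>0$.
\end{proof}

\noindent{\bf Constraints.} Choose $\psi_0,\dots,\psi_N\in C_c^\infty(B(0,1))$ with $\int U\psi_q=0$, whose pairings with $\alpha U+x\cdot\nabla U,\partial_1U,\dots,\partial_NU$ form an invertible matrix. For $z=(\pi_c,\zeta_c)_{c\in M}$ let $H_z$ be the space of $u\in H$ such that
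\[
\int u_c(x)\,\psi_q\Big(\frac{x-x_i}{\delta_i}\Big)dx=0\qquad(0\le q\le N)
\]
for every bubble $i$ of every chain $c$. It contains $W_z=\sum_cW^c\mathbf e_c$. Put
\[
\XX=\{(z,u):\ \pi_c\in\PP,\ |\zeta_c|\le\kappa,\ u\in H_z,\ \|u-W_z\|\le r\}.
\]
We call $(z,u)\in\XX$ \emph{fiber-critical} if $E'(u)=0$ on $H_z$. In this case $u$ solves \eqref{P} with an additional term $\sum_ig_i$ on the right side of the $c$th equation, for each $c\in M$, where
\[
g_i=\delta_i^{-\frac{N+2}2}\sum_q\gamma_{iq}\,\psi_q\Big(\frac{x-x_i}{\delta_i}\Big).
\]
Differentiate the constraints along a curve in $\XX$ through such a point. An integration by parts gives
\begin{equation}\label{dE}
\dot E=\sum_{c\in M}\sum_i\Big(\mathsf f_i\cdot\dot x_i+\alpha\,\mathsf s_i\frac{\dot\delta_i}{\delta_i}\Big),
\end{equation}
where
\[
\mathsf f_i=-\int g_i\nabla u_c,\qquad\mathsf s_i=-\frac1\alpha\int g_i\big(\alpha u_c+(x-x_i)\cdot\nabla u_c\big).
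\]

\begin{theorem}\label{force}
Let $\tau>0$. If $r$ is small and $1\ll n_1\ll\dots\ll n_{k_0}$, then at every fiber-critical point, for every chain and all $i,j$,
\begin{equation}\label{F}
|\ve^{-1}\mathsf s_i-S_i|<\tau,\qquad\Big|\frac\ell\ve R^{T}\sum_{i\le j}\mathsf f_i-(T_0-T_j)\Big|<\tau .
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{force}}\label{s3}

We use induction on the number of chains. At stage $c$ the function $u$ has all $k$ components, but only the chains $1,\dots,c$ enter $W_z$ and $H_z$. We fix $n_1,\dots,n_{c-1}$ and consider fiber-critical points with $n=n_c\to\infty$. All unindexed notation refers to the last chain.

Constants $C$ are independent of $r$ and of the earlier chains, while constants $K$ may depend on them. We write $\vt$ for any quantity whose upper limit as $n\to\infty$ tends to zero with $r$, uniformly with respect to the earlier chains. This uniformity allows one value of $r$ to serve at all stages.

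The earlier chains are bounded by $K$. Hence, for fixed $D$, the norm of $u-(-1)^iU_i\mathbf e_c$ in $L^{2p}(B(x_i,D\delta))$ is at most $Cr+o(1)$. Testing the equation with the rescaled $\psi_q$ gives $|\gamma_{iq}|\le\vt$. Also
\begin{equation}\label{weak}
\int|W^c|^{2p-1}+\sum_i\int|g_i|\le Cnd\to0 .
\end{equation}
So $u$ is bounded in $L^{2p-1}$, and the multipliers of the earlier chains are bounded by $K$.

If $N\ge7$, let $I=\{1,\dots,k\}$, $K_0=K$ and $K_1=0$. If $N\le6$, let $I$ be the group of $c$, $K_0=0$ and $K_1=K$. Write $v=(u_j)_{j\in I}$, $h=(u_j)_{j\notin I}$ and $F_I(v)=F(v,0)$. Then
\begin{equation}\label{eqv}
-\Delta v+\la v=\nabla F_I(v)+\mathbf e_c\sum_ig_i+\varphi,
\end{equation}
where $\la={\rm diag}(\la_j)$. For $N\ge7$, $\varphi$ consists of the multiplier terms of the earlier chains, and $\|\varphi\|_{C^1}\le K$. For $N\le6$, $\varphi_j=\sum_{l\notin I}\beta_{jl}|h_l|^p|v_j|^{p-2}v_j$, and $\varphi\cdot v\le0$.

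Put $\UU=\sum_iU_i$. By \eqref{geo}, $\UU\le CU_i$ on $B(x_i,\ell/3)$. Where $\rho\ge\ell/16$,
\begin{equation}\label{UU}
\UU\le Cd\ell^{-1}\rho^{1-m},\qquad\UU^{2p-2}\le C\delta^2\ell^{-4}(\ell/\rho)^{8/3}.
\end{equation}
Define
\[
\varrho=\ell^{1-1/m},\qquad\mathcal A=\{\ell/8\le\rho\le2\varrho,\ \rho\le3\dist(\cdot,\partial\om)\},\qquad\Phi=d\ell^{-1}\rho^{-m}.
\]
On $\mathcal A\subset\om$ we have $\Phi\ge c_0\Lambda$, and $\rho$ is comparable to $\ell$ plus the distance to the graph carrying the points $x_i$. Flatten this graph and integrate first along it. For $x\in\mathcal A$ we get
\begin{equation}\label{pot}
\int_\om\frac{(\ell+\rho(x'))^{-s}}{|x-x'|^{N-1}}dx'\le
\begin{cases}C\rho(x)^{1-s},&1<s<m+1,\\ C\ell^{m+1-s}\rho(x)^{-m},&s>m+1.\end{cases}
\end{equation}
With the kernel $\Gamma$ instead, the integral is bounded for all $x$ by $C\ell^{2-s}$ if $s>2$, and by $C\log n$ if $0<s\le2$.

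\begin{lemma}\label{point}
For $r$ small, $|v|\le C\UU+K_0$ and $|h|\le K$.
\end{lemma}

\begin{proof}
Let $\mathcal L=-\Delta-\max|\la_j|$. Its inverse has a positive kernel bounded by $C\Gamma$. Let $V=C\min\{|v|,|u-W_z|\}^{2p-2}$, so that $\|V\|_{N/2}\le Cr^{2p-2}$. For $t\ge0$ put $\mathcal N(t)=\min\{V,Ct^{2p-2}\}\,t$. Kato's inequality gives
\[
\mathcal L|v|\le\mathcal N(|v|)+f_0,\qquad f_0=C\sum_iU_i^{2p-1}+K_0 .
\]
The function $\mathcal N$ is nondecreasing, with Lipschitz constant $CV$. By the Hardy--Littlewood--Sobolev inequality, $w\mapsto\mathcal L^{-1}(\mathcal N(w)+f_0)$ is an order preserving contraction on the nonnegative functions in $L^{2p}$. So $|v|$ lies below every supersolution of this fixed point equation.

In the same way $w_0=\mathcal L^{-1}(\mathcal N(2w_0)+K_0)$ has a solution with norm at most $CK_0$ in $L^{N(2p-1)}$. Elliptic estimates give $w_0\le K_0$, with a new $K$. We have $\mathcal N(t+t')\le\mathcal N(2t)+\mathcal N(2t')$ and $\Gamma*\sum U_i^{2p-1}\le C\UU$. Therefore $C_1\UU+w_0$ is a supersolution for a fixed large $C_1$, once we know that
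\begin{equation}\label{kato}
\Gamma*(\tilde V\UU)\le\vt\,\UU,\qquad\hbox{where }\tilde V=\min\{V,C\UU^{2p-2}\}.
\end{equation}

Now $\UU$ is the potential of a positive function, and
\[
\Gamma(x-x')\Gamma(x'-x'')\le C\Gamma(x-x'')\big(\Gamma(x-x')+\Gamma(x'-x'')\big).
\]
So \eqref{kato} follows from $\|\Gamma*\tilde V\|_\infty\le\vt$. To prove this, fix $x$ and let $x_i$ be the nearest center. The balls $B_l$ with $l\ne i$ and the complement of $\bigcup B_l$ contribute $C(\delta/\ell)^2$, by \eqref{UU}. The set $B_i\setminus B(x_i,D\delta)$ contributes $CD^{-2}$. On $B(x_i,D\delta)$, after rescaling, $\tilde V$ is bounded and is small in $L^{N/2}$, hence in $L^N$. This ball contributes $C_Dr^{p-1}$. Since $D$ is arbitrary, \eqref{kato} follows.

For $h$, the coupling with $v$ has a favorable sign in Kato's inequality. The same argument applies with $f_0=K$.
\end{proof}

Let $q_i=(-1)^iI_1\delta_i^\alpha$ and $v^0=\mathbf e_c\sum_iq_iG(\cdot,x_i)$. Recall from \cite{GW} that $|\nabla_xG|\le C|x-x'|^{1-N}$ and $|\nabla_x\nabla_{x'}G|\le C|x-x'|^{-N}$. In particular $|\nabla v^0|\le C\Phi$ on $\mathcal A$.

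\begin{lemma}\label{far}
We have $|\nabla(v-v^0)|\le\vt\Phi$ on $\mathcal A$, and $|v-v^0|\le\vt\Lambda$ on each $2B_i\setminus B_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{point}, $-\Delta v=f+f'$ with $|f'|\le K_0$ and
\[
|f|\le C(\UU^{2p-1}+\UU)+K_1\UU^{p-1}.
\]
The term $f'$ contributes $CK_0=o(\Lambda)$ to $v$ and to $\nabla v$.

On $\frac12B_i$ we have
\[
\int_{\frac12B_i}\big|f-(-1)^i\mu_cU_i^{2p-1}\mathbf e_c\big|\le\vt d .
\]
Indeed, $\UU$ and $K_1\UU^{p-1}$ have integrals at most $Cd\ell^2$ and $K_1\delta\ell^m=o(d)$ there, and $\int|g_i|\le\vt d$. For the critical term we use closeness in $L^{2p}$ on $B(x_i,D\delta)$, and the bound $CdD^{-2}$ on the rest. Thus replacing $f$ on these balls by the point masses $q_i\mathbf e_c$ changes the gradient by at most $\vt d\sum_i|x-x_i|^{1-N}\le\vt\Phi$. It changes the value by at most $\vt\Lambda$.

Outside these balls, \eqref{UU} gives
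\[
|f|\le Cd\ell^{-1}\big((\delta/\ell)^2\ell^{2/3}\rho^{-m-5/3}+\rho^{1-m}\big)+K_1\delta\ell^{-2/m}\rho^{-2+2/m}.
\]
By \eqref{pot}, the contribution to the gradient is at most
\[
C\big((\delta/\ell)^2+\rho^2\big)\Phi+K_1\delta/\ell=o(\Phi).
\]
The contribution to the value is at most $C((\delta/\ell)^2+\ell^2\log n)\Lambda+K_1\delta/\ell=o(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
Near $x_i$ write $v^0=(q_i\Gamma(x-x_i)+v^0_i)\mathbf e_c$, with $v^0_i$ harmonic.

\medskip
\noindent{\bf Step 1} (translations). Fix $j$ and put
\[
\rho'=\min_{i\le j}|x-x_i|,\qquad\rho''=\min\Big\{\varrho,\ \dist(x,\partial\om),\ \min_{j<i\le n}|x-x_i|\Big\}.
\]
Let $\chi=\min\{1,(2-\rho'/\rho'')^+\}$. It has compact support in $\om$. It equals $1$ on $B_i$ for $i\le j$, and $0$ on $B_i$ for $i>j$. Where $\nabla\chi\ne0$ we have $x\in\mathcal A$ and $|\nabla\chi|\le C/\rho$. At such a point either $\rho\asymp\varrho$, or by \eqref{geo} the point is within $C\rho$ of one of $a,b,x_j$. Hence
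\begin{equation}\label{chi}
\int|\nabla\chi|\rho^{-s}\le C\int_{\ell/8}^{2\varrho}t^{m-s}dt+C\varrho^{m-s},\qquad\hbox{so}\quad\int|\nabla\chi|\Phi^2\le C\frac\ve\ell .
\end{equation}
Put
\[
\mathcal T(v)=\int\Big(\sum_l(\nabla\chi\cdot\nabla v_l)\nabla v_l-\frac12|\nabla v|^2\nabla\chi\Big).
\]
Multiplying \eqref{eqv} by $\chi\nabla v$ gives
\[
\sum_{i\le j}\mathsf f_i=-\mathcal T(v)+O\Big(\int|\nabla\chi|(|v|^2+|v|^{2p})\Big)+\int\chi\,\varphi\cdot\nabla v .
\]
On $\mathcal A$ we have $|v|^2+|v|^{2p}=o(\Phi^2)$, so the middle term is $o(\ve/\ell)$. We show the same for the last term.

If $N\ge7$, an integration by parts bounds it by
\[
K\int(\chi+|\nabla\chi|)(\UU+1)\le K(d/\ell+\varrho^m)\le K(\Lambda^{-1}+\Lambda^{-2})\frac\ve\ell .
\]

If $N\le6$, put $\tilde f_l=\sum_{j'\in I}\beta_{j'l}|v_{j'}|^p|h_l|^{p-2}h_l$. Then $|\tilde f|\le K\UU^p$ and $|\Delta h+\tilde f|\le K$. The expression $\varphi\cdot\nabla v+\tilde f\cdot\nabla h$ is the gradient of a function bounded by $K\UU^p$. Since $\Lambda\le C$, the function $\tilde f$ is bounded by $K$ outside $\bigcup B_i$. Each $\tilde f^i=\tilde f1_{B_i}$ has mass at most $K\delta^{N/2}\log n\le K\ell^N\log n$. Green's formula therefore gives
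\[
|\nabla h|\le K\ \hbox{ outside }\textstyle\bigcup B_i,\qquad|\nabla(h-\Gamma*\tilde f^i)|\le K\ \hbox{ on }B_i .
\]
Also $\int\tilde f^i\cdot\nabla\Gamma*\tilde f^i=0$, because $\nabla\Gamma$ is odd. As $\chi$ is constant on each $B_i$, we find from \eqref{UU}, \eqref{chi} and \eqref{scales} that
\[
\Big|\int\chi\,\varphi\cdot\nabla v\Big|\le K\int(\chi+|\nabla\chi|)\UU^p\le K\delta^{N/2}\ell^{-2}\le K\ell^{\alpha-1}\frac\ve\ell .
\]

By Lemma \ref{far} and \eqref{chi}, $|\mathcal T(v)-\mathcal T(v^0)|\le\vt\ve/\ell$. The divergence theorem gives $\mathcal T(v^0)=\sum_{i\le j}q_i\nabla v^0_i(x_i)$. Thus, uniformly in $j$,
\begin{equation}\label{f1}
\Big|\sum_{i\le j}\big(\mathsf f_i+q_i\nabla v_i^0(x_i)\big)\Big|\le\vt\frac\ve\ell .
\end{equation}

\noindent{\bf Step 2} (dilations). Now let $\chi$ be a standard cut-off, equal to $1$ on $B_i$ and supported in $2B_i$. Put $Z=\alpha v+(x-x_i)\cdot\nabla v$ and
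\[
\mathcal D(v)=\int\Big(\sum_l(\nabla\chi\cdot\nabla v_l)Z_l-\frac12|\nabla v|^2(x-x_i)\cdot\nabla\chi\Big).
\]
Multiply \eqref{eqv} by $\chi Z$. Since $F_I$ is homogeneous of degree $2^*$,
\[
\alpha\mathsf s_i=\int\chi\,\la v\cdot v-\mathcal D(v)+\int\chi\,\varphi\cdot Z+O\big(\ell^N(\Lambda^2+\Lambda^{2p})\big).
\]
The error term is $o(\ve)$, and so is the term with $\varphi$. For $N\ge7$ an integration by parts bounds that term by $Kd\ell^2$. For $N\le6$, interior gradient estimates give $|Z|\le CU_i$ on $2B_i$, and the term is at most $K\delta^{N/2}\log n$.

Splitting the integral at $B(x_i,D\delta)$ as before, we get $\int\chi\,\la v\cdot v=\la_cI_2\delta_i^2+O(\vt\ve)$. By Lemma \ref{far}, $\mathcal D(v)=\mathcal D(v^0)+O(\vt\ve)$, and the divergence theorem gives $\mathcal D(v^0)=\alpha q_iv_i^0(x_i)$. Hence
\begin{equation}\label{f2}
\mathsf s_i=-q_iv_i^0(x_i)-2\eta\ve e^{4t_i/m}+O(\vt\ve).
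\end{equation}

\noindent{\bf Step 3} (mirror images). Suppose that in $v_i^0$ we replace $\mathcal H(x,x_l)$ by $\Gamma(x-x_{1-l})+\Gamma(x-x_{2n+1-l})$. Then the main part of \eqref{f2} becomes exactly $\ve S_i$, and $-q_i\nabla v_i^0(x_i)$ becomes exactly $\ve\ell^{-1}R(T_{i-1}-T_i)$.

Let $\mathcal R_l$ be the difference of the two kernels. We have $0\le\mathcal H(x,x')\le C(|x-x'|+\dist(x,\partial\om))^{-m}$. The gradient estimate for positive harmonic functions and \eqref{geo} give
\[
\ell^m|\mathcal R_l(x_i)|+i^*\ell^{m+1}|\nabla\mathcal R_l(x_i)|\le C(|i-l|+i^*)^{-m}.
\]
For fixed $i^*$ and $|i-l|$ the left side tends to zero by the maximum principle, since the rescaled domain converges to a half space. As $m\ge3$, dominated convergence yields
\[
\max_i\sum_l\ell^m|\mathcal R_l(x_i)|+\sum_{i,l}\ell^{m+1}|\nabla\mathcal R_l(x_i)|\to0 .
\]
So \eqref{f1} and \eqref{f2} imply \eqref{F} for the last chain, if $r$ is small and $n$ is large.

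\medskip
\noindent{\bf Step 4} (the earlier chains). Suppose that \eqref{F} fails for an earlier chain along a sequence $n\to\infty$. Along a subsequence, the parameters and multipliers of the earlier chains converge, and $u-W^c\mathbf e_c\rightharpoonup\bar u$ in $H$. By \eqref{weak}, $u\to\bar u$ in $L^{2p-1}$ and $\bar u$ is fiber-critical at stage $c-1$. The quantities $\mathsf f_i,\mathsf s_i$ of the earlier chains converge. Thus \eqref{F} fails for $\bar u$, contrary to the induction hypothesis.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s4}

In this section $o(1)$ refers to $1\ll n_1\ll\dots\ll n_{k_0}$. For $(z,u)\in\XX$ we use the orthogonal decomposition
\[
u-W_z=v^-+v^++y,\qquad v=v^-+v^+ .
\]
Here $y$ consists of the components outside $M$, and $v^-$ is the projection onto the span of the functions $W_{c,i}\mathbf e_c$. These functions are mutually orthogonal. After normalizing them we identify $v^-$ with a vector in $\R^{n_1+\dots+n_{k_0}}$.

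\begin{lemma}\label{energy}
There is $c_1\in(0,1)$ such that the following hold on $\XX$ for small $r$.
\begin{itemize}
\item[(1)] If $v^+=y=0$, then $E(u)\le E_0-c_0\|v^-\|^2+o(1)$.
\item[(2)] If $v^-=0$, then $E(u)\ge E_0-C\int|W_z|^p|y|^p-o(1)$.
\item[(3)] $E'(u)(v^+-v^-+c_1y)\ge c_0\|u-W_z\|^2-C(E_0-E(u))^+-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first consider one chain, with scalar functional $E_c(\phi)=E(\phi\mathbf e_c)$. Hardy's inequality in the directions transversal to the graph gives
\begin{equation}\label{hardy}
\int|W^c|^{2p-2}\phi^2\le C\int\rho^{-2}\phi^2\le C\|\phi\|^2 .
\end{equation}
Choose logarithmic cut-offs $\chi_i$ supported in $B_i$, equal to $1$ on ${\rm supp}\,W_i$, with $|\nabla\chi_i|\le o(1)/\rho$. By \eqref{hardy},
\[
\sum_i\int|\nabla(\chi_i\phi)|^2\le\int_{\cup B_i}|\nabla\phi|^2+o(1)\|\phi\|^2 .
\]
We have $\|\nabla(U_i-W_i)\|_2^2+\|W_i\|_2^2\le C\ve\log^mn$, and $n\ve\log^mn\to0$. Summing over $i$, with the Cauchy--Schwarz inequality for the derivative, we get
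\[
\sum_cE_c(W^c)=E_0+o(1),\qquad\|E_c'(W^c)\|=o(1).
\]

Let $Q_c=E_c''(W^c)$. On the span of the $W_i$ we have $Q_c(\phi)=(2-2p+o(1))\|\phi\|^2$. Next let $\phi$ satisfy the constraints and be orthogonal to all $W_i$. By \cite{BE}, the form $\int(|\nabla\phi|^2-(2p-1)\mu_cU^{2p-2}\phi^2)$ is coercive on the orthogonal complement of $U$ in $D^{1,2}(\R^N)$, modulo its kernel, which is generated by translations and dilations. Our constraints are transversal to this kernel. Applying this fact to $\chi_i\phi$, which is almost orthogonal to $U_i$, we obtain
\[
(2p-1)\mu_c\int|W^c|^{2p-2}\phi^2\le(1-c_0)\int_{\cup B_i}|\nabla\phi|^2+o(1)\|\phi\|^2 .
\]
Since $|\bigcup B_i|\to0$, Rellich's theorem gives
\[
\la_1(\om)\int\phi^2\le\int_{\om\setminus\cup B_i}|\nabla\phi|^2+o(1)\|\phi\|^2.
\]
Hence $Q_c(\phi)\ge c_0\|\phi\|^2$.

For $f(t)=|t|^{2p-2}t$ and any $\epsilon>0$,
\[
|f(W+t)-f(W)-f'(W)t|\le\epsilon|W|^{2p-2}|t|+C_\epsilon|t|^{2p-1}.
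\]
By \eqref{hardy}, the Taylor expansions of $E_c$ and $E_c'$ at $W^c$ are therefore uniform in $n$.

We turn to the couplings. By \eqref{M}, their part inside $M$ is
\[
\mathcal C=\frac1{2p}\sum_{c\ne c'}|\beta_{cc'}|\int|u_c|^p|u_{c'}|^p\ge0 .
\]
By \eqref{weak}, $\int|W^cW^{c'}|^p=o(1)$ for $c\ne c'$. This proves (1). The terms of $\int F$ that contain $y$ are bounded by $C\int|W_z|^p|y|^p+C\|u-W_z\|^{2p}$. This proves (2).

For (3), put $\psi=v^+-v^-$ and $X_c=|u_c|^{p-2}u_c\psi_c$. Then $|u_c-\psi_c|=|W^c+2v^-_c|\le2|W^c|$. It follows that
\[
X_c^-\le C|W^c|^{p-1}\min\{|W^c|,|\psi_c|\},\qquad X_c\ge\tfrac12|u_c|^p\ \hbox{ if }|u_c|\ge4|W^c| .
\]
The first inequality and \eqref{hardy} give $\int|u_{c'}|^pX_c^-\le C\|v\|^{p+1}+o(1)$. The second gives
\[
|u_cu_{c'}|^p\le2|u_{c'}|^pX_c^++2|u_c|^pX_{c'}^++C|W^cW^{c'}|^p .
\]
Again by \eqref{hardy}, $\int|y|^p|X_c|\le C\|y\|^p\|v\|$. Since $Q_c(v_c,\psi_c)=Q_c(v_c^+)-Q_c(v_c^-)$, we conclude that
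\[
E'(u)\psi\ge c_0(\|v\|^2+\mathcal C)-C\|y\|^{2p}-o(1).
\]
In $E(u)-\frac1pE'(u)y$ the terms of degree $p$ in $y$ cancel. Therefore
\[
\tfrac1pE'(u)y\ge E(u)-E_0+\big(\tfrac1p-\tfrac12\big)\|y\|^2-C\|v\|^2-\mathcal C-C\|y\|^{2p}-o(1).
\]
Adding a small multiple of this inequality to the previous one proves (3).
\end{proof}

At a fiber-critical point, derivatives of $E$ with respect to $z$ are well defined by \eqref{dE}.

\begin{lemma}\label{horiz}
Given $c_2>0$, one can choose $\kappa$, $\theta$ and $r$ small, in this order, so that the following hold for $1\ll n_1\ll\dots\ll n_{k_0}$, at every fiber-critical point and for every chain.
\begin{itemize}
\item[(1)] $|\ve^{-1}\nabla_\zeta E-A\zeta|<c_2\kappa$.
\item[(2)] If $\nabla_\zeta E=0$ and $\pi\in\partial\PP$, then $\dot E<0$ for some variation $\dot\pi$ with $\dot L>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tilde T_j=T_0-\ell\ve^{-1}R^T\sum_{i\le j}\mathsf f_i$, so that $|\tilde T_j-T_j|<\tau$ by Theorem \ref{force}. Summation by parts in \eqref{dE} gives $\ve^{-1}\nabla_\zeta E=\Pi(\mathsf s/\ve,\tilde T)$. Now (1) follows from Lemma \ref{hyp}, on choosing $\kappa,\theta,\tau$ small.

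In (2) all $\mathsf s_i$ vanish. Since $\partial\PP$ is a regular level, we can take $\dot L=1$ and $|\dot\pi|\le C_\theta$. With $\mathsf M=L^{-1}{\rm Id}+R^T\dot R$, summation by parts gives
\[
\frac\ell\ve\dot E=R\tilde T_0\cdot\dot x_1-R\tilde T_n\cdot\dot x_n+\ell\sum_{j=1}^{n-1}\tilde T_j\cdot\mathsf M(\xi_{j+1}-\xi_j).
\]
Replacing $\tilde T$ by $T$ costs $C_\theta\tau$. By mirror symmetry, $RT_0$ and $RT_n$ are normal to $\partial\om$ at $a$ and $b$, up to $o(1)$. Also $\dot x_1=\dot a+o(1)$ and $\dot x_n=\dot b+o(1)$. So the first two terms are $o(1)$.

In the sum, pairs in \eqref{ST} that contain a mirror point contribute $o(1)$. For each other pair the sum over $j$ telescopes, and the antisymmetric matrix $R^T\dot R$ drops out. What remains is
\[
-\frac mn\sum_{1\le i<l\le n}(-1)^{l-i-1}\frac{e^{t_i+t_l}}{|\xi_l-\xi_i|^m}=-m\eta+O(\kappa)+o(1).
\]
Thus $\dot E<0$ if $\tau$ is small in terms of $\theta$.
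\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We now let $\pi,\zeta,A,P^\pm$ refer to all chains together. With $c_0$ from \eqref{dich}, put
\[
|\zeta|_\pm=\sup_{t\ge0}e^{c_0t}|e^{\mp tA}P^\pm\zeta| .
\]
Then $|\zeta|\le|\zeta|_++|\zeta|_-\le C|\zeta|$. The flow of $-A$ contracts $|\zeta|_+$ and expands $|\zeta|_-$ at rate $c_0$. So we can fix $c_2$, depending only on $N$, with this property: along any curve with $|\dot\zeta+A\zeta|<c_2\kappa$, each of the conditions
\begin{equation}\label{cone}
|\zeta|_+\le\kappa/4,\qquad|\zeta|_->\kappa/4
\end{equation}
is preserved in forward time.

Choose $\kappa,\theta,r$ by Lemmas \ref{energy} and \ref{horiz}. Put $\omega=c_3r^2$ with $c_3>0$ small. Then fix the integers $n_c$ so that all terms $o(1)$ are much smaller than $\omega$. By Lemma \ref{energy}(2) and Rellich's theorem, there are an integer $J$ and a linear map $\Theta$, giving finitely many Fourier coefficients $\Theta y\in\R^J$, such that
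\begin{equation}\label{link}
v^-=0,\quad\Theta y=0\qquad\Longrightarrow\qquad E(u)>E_0-\omega/2 .
\end{equation}

\noindent{\bf Step 1} (approximation). For $0<\sigma\le1$ define $F_\sigma$ and $E_\sigma$ by replacing each $|u_i|^p$ with $(\sigma^2+u_i^2)^{p/2}$. Then $|\nabla F_\sigma(u)|\le C(1+|u|^{2p-1})$, and $E_\sigma\to E$ in $C^1$ on bounded sets as $\sigma\to0$. Let $X_\nu\subset C_c^\infty(\om)$ be increasing finite dimensional spaces whose union is $C^1$-dense in $C_c^\infty(\om)$. Put $\XX_\nu=\{(z,u)\in\XX:u\in X_\nu^k\}$. For large $\nu$ the spaces $H_z\cap X_\nu^k$ form a smooth vector bundle, and $\XX_\nu$ is a compact bundle of balls.

Consider fiber-critical points $(z_\nu,u_\nu)$ of $E_{\sigma_\nu}$ on $\XX_\nu$ or on $\XX$, with $\nu\to\infty$ and $\sigma_\nu\to\sigma\ge0$. Along a subsequence $z_\nu\to z$ and $u_\nu\rightharpoonup u$. Test with $u_\nu-\phi_\nu$, where $\phi_\nu$ is in the same linear fiber as $u_\nu$ and $\phi_\nu\to u$. This gives
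\[
\limsup\|u_\nu-u\|^2\le C\limsup\|u_\nu-u\|^{2p}.
\]
Since $\limsup\|u_\nu-u\|\le2r$, the convergence is strong. The limit is fiber-critical for $E_\sigma$, or for $E$ if $\sigma=0$, and the multipliers converge. Consequently Lemma \ref{horiz} holds for $E_\sigma$ on $\XX_\nu$, if $\sigma$ is small and $\nu$ is large.

The test function in Lemma \ref{energy}(3) differs from an element of $H_z\cap X_\nu^k$ by $W_z+2v^-$. The latter ranges over a compact set, so it can be uniformly approximated in $H_z\cap X^k_\nu$. Hence, if $c_3$ is small, the gradient of $E_\sigma$ along the fibers of $\XX_\nu$ has norm greater than $c_4r$ wherever $\|u-W_z\|\ge r/2$ and $E_\sigma\ge E_0-4\omega$. Here $c_4$ does not depend on $c_3$, and we take $c_3<c_4/16$.

The involution $y\mapsto-y$ preserves $\XX_\nu$ and $E_\sigma$. Invariant Morse functions are dense \cite{W}. Take such a function $\tilde E$, defined near $\XX_\nu$, so $C^2$-close to $E_\sigma$ that the strict inequalities above persist.

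\medskip
\noindent{\bf Step 2} (a flow). There is a smooth equivariant vector field $V$ on $\XX_\nu$ with these properties:
\begin{itemize}
\item[(a)] $d\tilde E(V)<0$ except at critical points, and $V=-\nabla\tilde E$ near them, for an invariant metric;
\item[(b)] $|V_\zeta+A\zeta|<c_2\kappa$;
\item[(c)] for each chain, $dL(V)\ge0$ in a collar $\{|L-L_0|>\theta'\}$ of $\partial\PP$;
\item[(d)] $d\tilde E(V)<-\frac12c_4r\,\big|V(\|u-W_z\|)\big|$ if $\|u-W_z\|\ge r/2$ and $\tilde E\ge E_0-3\omega$.
\end{itemize}
These conditions are convex in $V$, so by a partition of unity and averaging it is enough to meet them locally. At a point that is not fiber-critical, take $V_\pi=0$ and $V_\zeta=-A\zeta$, and add a large negative multiple of the fiber gradient. This covers the set in (d). At a fiber-critical point with $\nabla_\zeta\tilde E\ne0$, take $V_\pi=0$ and $V_{\zeta_c}=-\ve_c^{-1}\nabla_{\zeta_c}\tilde E$. At the remaining points $|A\zeta|<c_2\kappa$. If some $\pi_c\in\partial\PP$ there, use the variation in Lemma \ref{horiz}(2). Otherwise use any descent direction with $V_\zeta=0$, or $-\nabla\tilde E$ near a critical point.

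Let $\mathcal O$ be the relatively open set where $\tilde E<E_0-\omega$, or $|\zeta|_->\kappa/4$, or some $\pi_c$ lies in the collar. Multiply $V$ by an invariant cut-off which equals one near $\XX_\nu\setminus\mathcal O$. We choose it to vanish where $\tilde E\le E_0-3\omega$, where $|\zeta|_-\ge\kappa/3$, and where some $\pi_c$ is close to $\partial\PP$. Let $\Psi_t$ be the resulting flow.

Consider an initial point with
\begin{equation}\label{start}
\tilde E<E_0+\omega,\qquad\|u-W_z\|<r/2,\qquad|\zeta|_+<\kappa/4,\qquad|\zeta|_-<2\kappa/3 .
\end{equation}
Its orbit stays in $\XX_\nu$ for all $t\ge0$. Indeed, $|\zeta|<\kappa$ by \eqref{cone} and the cut-off. By (d), reaching $\|u-W_z\|=r$ would lower $\tilde E$ by $c_4r^2/4>4\omega$, which is impossible. By (c), in the minimum type a chain never leaves the collar once inside. In the maximum type it never enters the collar from outside.

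\medskip
\noindent{\bf Step 3} (a critical point of bounded index). Fix $\pi^0\in\PP^{k_0}$ with all its chords in $\mathcal K$. Let $\PP_0=\{\pi^0\}$ in the maximum type, and $\PP_0=\PP^{k_0}$ in the minimum type. Put
\[
\mathcal Q=\PP_0\times\{\zeta:P^+\zeta=0,\ |\zeta|_-\le\kappa/2\}\times\{\|v^-\|\le r/4\}.
\]
Define $\gamma:\mathcal Q\times\mathbb S^J\to\XX_\nu$, independent of the sphere variable, by projecting $W_z+v^-$ onto $H_z\cap X^k_\nu$. It is equivariant for the antipodal action on $\mathbb S^J$. By Lemma \ref{energy}(1), for $c_3$ small, its values satisfy \eqref{start}, and it maps $\partial\mathcal Q\times\mathbb S^J$ into $\mathcal O$.

The action on $\mathcal Q\times\mathbb S^J$ is free. So a small equivariant perturbation, supported away from the boundary, makes $\gamma$ transversal to the stable manifolds of the critical points outside $\mathcal O$, at all points of $\gamma^{-1}(\XX_\nu\setminus\mathcal O)$. By Step 2, an orbit that starts on the image of $\gamma$ and enters $\mathcal O$ remains there.

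For $t\ge0$ consider the following equations for the point $\Psi_t\circ\gamma$:
\begin{equation}\label{BU}
P^-\zeta=0,\qquad v^-=0,\qquad\Theta y=0,\qquad\hbox{and, in the minimum type, }\pi=\pi^0.
\end{equation}
By \eqref{link}, a solution is not mapped into $\mathcal O$. Hence there is no solution on $\partial\mathcal Q\times\mathbb S^J$. The expression $\Theta y$ is odd in the sphere variable, and the other expressions are even. At $t=0$ the even ones are close to the identity of $\mathcal Q$. So \eqref{BU} is equivariantly homotopic, without solutions on the boundary, to the system which prescribes an interior point of $\mathcal Q$ and sets the first $J$ coordinates on $\mathbb S^J$ equal to zero. That system has exactly one solution in $\mathcal Q\times\R P^J$, and it is regular. By the homotopy invariance of intersection numbers modulo two, \eqref{BU} has a solution for every $t$.

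Thus the decreasing compact sets $(\Psi_t\circ\gamma)^{-1}(\XX_\nu\setminus\mathcal O)$ are nonempty, and they have a common point. Its orbit converges to a critical point of $\tilde E$ with $|\tilde E-E_0|\le\omega$. By transversality, the Morse index of this point is at most
\[
J_*=\dim\mathcal Q+J .
\]
This number does not depend on $\sigma$, $\nu$ or $\tilde E$.

\medskip
\noindent{\bf Step 4} (passing to the limit). Let $\tilde E\to E_\sigma$, and then $\nu\to\infty$. By Step 1 we obtain a fiber-critical point $(z_\sigma,u_\sigma)$ of $E_\sigma$ on $\XX$ at which all derivatives in $z$ vanish.

For each chain the map $(\pi,\zeta)\mapsto(x_i,\delta_i)_{i=1}^n$ is a submersion. Indeed, the line through $x_1$ and $x_n$ meets $\partial\om$ transversally at $a$ and $b$, and this gives a smooth local right inverse. Hence $\mathsf f_i=\mathsf s_i=0$ by \eqref{dE}. By the choice of the $\psi_q$, the linear map $(\gamma_{iq})_q\mapsto(\mathsf s_i,\delta_i\mathsf f_i)$ is within $O(r)$ of an invertible matrix that is fixed up to sign. So all multipliers vanish, and $E_\sigma'(u_\sigma)=0$.

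For $j\notin M$ consider the form
\[
Q_{\sigma,j}(\phi)=\int\big(|\nabla\phi|^2+\la_j\phi^2-\partial_j^2F_\sigma(u_\sigma)\phi^2\big),\qquad\phi\in C_c^\infty(\om).
\]
The directions $\phi\mathbf e_j$ are unconstrained, and $|\partial_j^2F_\sigma(u)|\le C_\sigma(1+|u|^p)$. So the index bound passes to the limit $\nu\to\infty$: the form $Q_{\sigma,j}$ is not negative definite on any subspace of dimension $J_*+1$.

By Step 1, $u_\sigma\to u$ in $H$ along a sequence $\sigma\to0$. The limit solves \eqref{P}, with $\|u-W_z\|\le r$ and $|E(u)-E_0|\le\omega$. The functions $|u_\sigma|^{2p-2}$ converge in $L^{N/2}$, so the Br\'ezis--Kato estimates \cite{BK} are uniform in $\sigma$. Therefore $u_\sigma\to u$ uniformly.

\medskip
\noindent{\bf Step 5} (all components are nonzero). For $c\in M$, clearly $u_c\not\equiv0$. Suppose that $u_j\equiv0$ for some $j\notin M$. By \eqref{M} there is $c\in M$ with $\beta_{cj}>0$. Let $B=B(x_1,\delta_1)$ be the core of the first bubble of chain $c$. Then
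\[
\int_B|W^c|^p\ge c_0\delta^{N/2},\qquad\int_B|u-W_z|^p\le Cr^p\delta^{N/2}.
\]
For $c'\ne c$ we have $\int_B|W^{c'}|^p=o(\delta^{N/2})$. Indeed, the earlier chains are bounded independently of $n_c$, and the later ones are small by \eqref{weak}. Thus $\int_B\sum_l\beta_{jl}|u_l|^p>0$, as $r$ is small.

Hence there are a ball $B'$ and $c_5>0$ such that $\sum_l\beta_{jl}(\sigma^2+u_{\sigma,l}^2)^{p/2}\ge c_5$ on $B'$ for small $\sigma$. Since $p<2$ and $u_{\sigma,j}\to0$ uniformly,
\[
\partial_j^2F_\sigma(u_\sigma)\ge(p-1)c_5(\sigma^2+u_{\sigma,j}^2)^{\frac p2-1}\to\infty\qquad\hbox{uniformly on }B'.
\]
So for small $\sigma$ the form $Q_{\sigma,j}$ is negative definite on a fixed subspace of $C_c^\infty(B')$ of dimension $J_*+1$. This contradicts Step 4. Hence $u$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Theorem \ref{T3} with $n_1\to\infty$. The solutions obtained are nontrivial, and $E(u)\ge E_0-r^2\to\infty$.
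\end{proof}

\end{document}
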